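\documentclass[pra,aps,onecolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Exact evaporation filters for atoms in a modulated optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct modulations of an optical lattice that remove chosen atoms with probability one and keep others with probability one. They solve the full multiband Schr\"odinger equation at any lattice depth, with no perturbative, rotating-wave or adiabatic approximation. In an infinite lattice, modulating the amplitudes of the spatial harmonics gives a prescribed survival probability as a function of quasi-momentum. A whole interval around the condensate is exactly dark, and multiphoton leakage vanishes. For a trapped sample, a closed formula ejects any set of levels and restores all the others. The modulations vanish asymptotically in time, and the second can be made arbitrarily short with arbitrarily small error. For an ideal Bose gas it removes every thermal atom and no condensed atom, which is the best result allowed to any external potential. The construction also applies to fermions and impenetrable bosons.
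\end{abstract}
\maketitle

Many cooling techniques rest on a filter that tells cold atoms from hot ones. Evaporation selects atoms by their energy \cite{evap}, while dark-state and Raman cooling select them by their velocity \cite{vscpt}. In optical lattices, where temperature limits quantum simulations \cite{mckay}, the natural variable is the quasi-momentum. Raman pulses that select it were proposed in Ref.~\cite{griessner} and used for evaporation in Ref.~\cite{chen}. Arnal \emph{et al.}\ cooled a lattice gas with a swept modulation of the lattice depth, the condensate being protected by a parity selection rule \cite{arnal}. Modulated and pulsed standing waves also serve as velocity filters \cite{velocity}.

All these filters are approximate. The selection rule of Ref.~\cite{arnal} holds at a single quasi-momentum, and condensed atoms were lost when the sweep approached the zone-center resonance. Strong driving also opens multiphoton transitions \cite{weinberg}. Optimal control and Floquet engineering can reduce the losses of lattice pulses by orders of magnitude for narrow momentum distributions \cite{oct}. Level-selective spilling from a trap becomes perfect only in the adiabatic limit \cite{spill}, which is demanding when a deep lattice makes the levels nearly degenerate. Exact results are known in other settings. Inverse scattering gives exact selective pulses for two-level spins \cite{nmr}, and control theory proves the existence of exact controls for finitely many states in a box \cite{morancey}.

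In this article, we show that the evaporation filter can be made exact with all bands included, provided that the modulation is shaped in space as well as in time. Our tool is the dressing method of soliton theory \cite{dressing}, whose finite-rank form is the binary Darboux transformation \cite{darboux}. These transformations are classical, and so is the use of triangular factors of the scattering operator \cite{dressing}. In general, however, a dressing leaves the static potential deformed, as in Ref.~\cite{abraham}. Our contribution is to find dressings that perform a prescribed evaporation and return the original lattice or trap. We first treat the infinite lattice, then a finite sample from which the atoms escape, and finally the resulting cooling.

For a lattice of spacing $d$ we measure lengths in units of $d/2\pi$, energies in units of $E_L=h^2/(2m_{\rm at}d^2)$ and times in units of $\hbar/E_L$. An atom obeys
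\begin{equation}
i\partial_t\psi=[H_0+W(x,t)]\psi,\qquad H_0=-\partial_x^2+V(x),
\label{schr}
\end{equation}
where $W$ is the modulation. For now $V$ is any smooth, even, $2\pi$-periodic potential, such as $-s_0\cos^2(x/2)$ with arbitrary depth $s_0$. The bands $n=1,2,\dots$ have energies $E_n(k)$ and velocities $v_n=dE_n/dk$, with $|k|\le1/2$. The Bloch waves $\psi_{nk}$ are normalized to $\delta(k-k')$, are smooth in $k$ for $0<|k|<1/2$, and satisfy $\psi_{n,-k}(x)=\psi_{nk}(-x)$ there. For $0<k<1/2$ the velocity $v_n$ has the sign of $(-1)^{n-1}$ \cite{reed}. High bands are nearly free, so $|v_n|\to\infty$ with $n$, uniformly on closed subintervals.

The filter is specified as follows. For each of the $M$ lowest bands we choose a smooth even function $\theta_n(k)\in[0,\pi/2]$ that vanishes near $k=0$ and $k=\pm1/2$, in neighborhoods as small as desired. To each such band we assign two target bands $n_\pm>M$, all distinct, such that
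\begin{equation}
v_{n_+}(k)>v_n(k)>v_{n_-}(k)\quad\text{for $k>0$ in the support of $\theta_n$.}
\label{order}
\end{equation}
Sufficiently high odd and even bands always qualify.

\emph{Result A. There is a real modulation}
\begin{equation}
W(x,t)=\sum_{j\ge1}w_j(t)\cos jx,\qquad
|w_j(t)|\le\frac{C_r}{j^r(1+|t|)^r}\quad\text{for every }r,
\label{harm}
\end{equation}
\emph{after which an atom prepared in band $n\le M$ at quasi-momentum $k$ is still in that band with probability exactly $\cos^2\theta_n(k)$. It is in each of the bands $n_\pm$ with probability $\frac12\sin^2\theta_n(k)$, and in any other band with probability zero.}

For example, $\theta_1$ may vanish on an interval containing the condensate and equal $\pi/2$ on the thermal wings.

We begin the proof by recalling how dressing works. Let $F(x,y,t)$ be a smooth Hermitian kernel that decays rapidly away from the diagonal and evolves without modulation, $i\partial_tF=(H_0^x-H_0^y)F$. The superscript shows the variable acted on, and we often omit the argument $t$. Suppose that $1+F$, restricted to any half-line $(-\infty,x)$, is invertible. Define $K$, $W$ and the operator $D$ by
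\begin{gather}
K(x,y)+F(x,y)+\int_{-\infty}^xK(x,z)F(z,y)\,dz=0\qquad(y\le x),
\label{glm}\\
W=2\frac{d}{dx}K(x,x),\qquad
(Dg)(x)=g(x)+\int_{-\infty}^xK(x,y)g(y)\,dy .
\label{WD}
\end{gather}
The potential $W$ is real. Indeed, $K(x,x)+F(x,x)$ is the expectation value of the restricted inverse of $1+F$ in the vector $F(\cdot,x)$. For a smooth function $g$ with bounded derivatives, two integrations by parts give
\begin{equation}
(i\partial_t-H_0-W)Dg=D(i\partial_t-H_0)g+\int_{-\infty}^xZ(x,y)g(y)\,dy,
\label{inter}
\end{equation}
where $Z=[i\partial_t-H_0^x-W(x)+H_0^y]K$. The boundary terms add up to $2g\,dK(x,x)/dx$ and cancel $-Wg$. Now apply the operator in square brackets to Eq.~(\ref{glm}), which reads $K+DF=0$. By Eq.~(\ref{inter}) we obtain $Z+\int_{-\infty}^xZF=0$, so $Z=0$. Hence $D$ maps unmodulated solutions to exact solutions of Eq.~(\ref{schr}).

We next choose $F$. For $k>0$, write $\theta=\theta_n(k)$ and $u=\tan(\theta/2)$. On the bands $(n_+,n,n_-)$, listed by decreasing velocity, define
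\begin{equation}
S=\frac1{1+u^2}\begin{pmatrix}1&-\sqrt2u&u^2\\ \sqrt2u&1-u^2&-\sqrt2u\\ u^2&\sqrt2u&1\end{pmatrix},\qquad
B_-=\begin{pmatrix}1&0&0\\-\sqrt2u&1&0\\u^2&-\sqrt2u&1\end{pmatrix}.
\end{equation}
The matrix $S$ is orthogonal. Its middle column is $(-\sin\theta/\sqrt2,\cos\theta,\sin\theta/\sqrt2)$, so it is the desired filter. Multiplication gives
\begin{equation}
B_+=SB_-=\begin{pmatrix}1+u^2&-\sqrt2u&u^2/(1+u^2)\\0&1&-\sqrt2u/(1+u^2)\\0&0&1/(1+u^2)\end{pmatrix}.
\end{equation}
We take the direct sum over $n\le M$, extend it by the identity on the other bands, and put $B_\pm(-k)=[B_\pm(k)^\dagger]^{-1}$. The velocities are odd in $k$, so the following properties hold for both signs of $k$.

(i) An off-diagonal entry $(B_\pm)_{ln}$ is supported where $\pm(v_l-v_n)>0$, and the same holds for $B_\pm^{-1}$.

(ii) The diagonal of $B_-$ is the identity. The diagonal $\Delta$ of $B_+$ is positive, with $\Delta(k)\Delta(-k)=1$.

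(iii) We have $B_+B_-^{-1}=S(|k|)$. The positive matrix $G=B_-^\dagger B_-=B_+^\dagger B_+$ obeys $G(-k)=G(k)^{-1}$.

A matrix $A(k)$ defines an operator on the line, and we write $A_t=e^{-iH_0t}Ae^{iH_0t}$. We take for $F$ the kernel of $G_t^{-1}-1$,
\begin{equation}
F(x,y,t)=\sum_{l,n}\int dk\,[G^{-1}(k)-1]_{ln}\,e^{-i[E_l(k)-E_n(k)]t}\,\psi_{lk}(x)\psi_{nk}^*(y).
\label{F}
\end{equation}
The sum is finite, and the integrands are smooth with compact support in $0<|k|<1/2$. Equations (\ref{glm}), (\ref{WD}) and (\ref{F}) determine the modulation through one linear integral equation.

This equation is always solvable. We call a kernel \emph{tempered} if, for every $r$, the kernel and each of its derivatives are bounded by $C(1+|t|)^{a}(1+|x-y|)^{-r}$ for some $C$ and $a$. We call it \emph{negligible} if $a$ can be taken arbitrarily negative. Integration by parts in $k$ shows that $F$ is tempered. Since $1+F\ge1/\sup_k\|G\|$, its restriction to any half-line has a uniformly bounded inverse in $L^2$.

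To obtain decay, conjugate the restricted operator by the weight $[1+\epsilon(x-y)]^r$, with $0<\epsilon\le1$. This changes its kernel by at most $C\epsilon(1+|y-z|)^r|F(z,y)|$. By the Schur test, the change has norm at most $C\epsilon(1+|t|)^a$ for some $a$. Choosing $\epsilon$ to be a small multiple of $(1+|t|)^{-a}$ preserves invertibility. The inverse therefore grows at most polynomially with $t$ in every polynomially weighted norm, uniformly in $x$. Substitution in Eq.~(\ref{glm}) gives pointwise bounds and bounds on $y$ derivatives. Derivatives in $x$ and $t$ follow by differentiating the equation at fixed $x-y$. Thus $K$ is tempered. By the same estimates, replacing the source term $F(x,y)$ by a negligible kernel gives a negligible solution.

The behavior at early and late times follows from one criterion. Suppose that $B^\dagger B=G$, and that $B_t-1$ and $B_t^{-1}-1$ have continuous kernels which are tempered on each side of the diagonal. Suppose also that both kernels are negligible on $y\ge x$ in the time limit considered. Let $Q$ be the kernel of $B_t-1$. The identity $B_tG_t^{-1}=(B_t^{-1})^\dagger$ reads
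\begin{equation}
Q(x,y)+F(x,y)+\int_{-\infty}^{\infty}Q(x,z)F(z,y)\,dz=[(B_t^{-1}-1)(y,x)]^* .
\end{equation}
For $y\le x$ the right-hand side is negligible, and so is the part $z>x$ of the integral. Subtracting Eq.~(\ref{glm}), we find that $K-Q$ is negligible on $y\le x$. In particular $K(x,x)$ is negligible, so $W$ and all its derivatives decay faster than any power of $t$. Moreover, for any finite superposition $\psi$ of unmodulated Bloch solutions,
\begin{equation}
D\psi-B_t\psi\to0\quad\text{uniformly in }x.
\label{asym}
\end{equation}

For $t\to-\infty$ the criterion holds with $B=B_-$. The entry $(l,n)$ contributes to the kernel an integral with phase $k(x-y)-(E_l-E_n)t$. By (i) and (ii), only entries with $(v_l-v_n)t>0$ occur. For $y\ge x$, the $k$ derivative of the phase is then at most $-|x-y|-c|t|$ with $c>0$. Repeated integration by parts shows that the kernel is negligible there. For $t\to+\infty$ the same argument applies to $\Delta^{-1}B_+$ and its inverse, which also have unit diagonal.

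The diagonal factor $\Delta$ does not evolve, and could leave the lattice permanently deformed. Property (ii) prevents this. It allows us to define a smooth, compactly supported function of the energy alone, and an associated analytic function:
\begin{equation}
\ell(E_n(k))={\rm sgn}[v_n(k)]\ln\Delta_n(k),\qquad
\gamma(\zeta)=\exp\left[\frac i\pi\int\frac{\ell(E)\,dE}{E-\zeta}\right].
\end{equation}
Here $\ell=0$ outside the bands and near their edges. Let $\Gamma$ multiply $\psi_{nk}$ by $\gamma(E_n-i0\,{\rm sgn}\,v_n)$. The Plemelj formula gives $|\gamma(E\mp i0)|=e^{\pm\ell(E)}$, so $\Gamma\Delta^{-1}$ is a diagonal matrix of phases. Cauchy's formula gives $\gamma(\zeta)=1+\int\rho(E)\,dE/(E-\zeta)$, where $\rho$ is smooth and supported within the support of $\ell$. We claim that
\begin{equation}
(\Gamma g)(x)=g(x)+\int_{-\infty}^xdy\left[\int dE\,\rho(E)\,\sigma(x,y;E)\right]g(y),
\label{Gamma}
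\end{equation}
where $\sigma$ solves $H_0^x\sigma=E\sigma$ with $\sigma=0$ and $\partial_x\sigma=1$ at $x=y$.

Inside a band, $\sigma$ is a smooth multiple of $\psi_{nk}(x)\psi_{n,-k}(y)-\psi_{n,-k}(x)\psi_{nk}(y)$. The kernel in Eq.~(\ref{Gamma}) therefore decays rapidly with $x-y$. Continue a Bloch wave $\psi$ to the quasi-momentum $k-i\eta$, with small $\eta>0$. It then decays at $-\infty$ and has energy $\zeta=E_n-i\eta v_n+O(\eta^2)$. Green's identity gives
\begin{equation}
\int_{-\infty}^x\sigma(x,y;E)\psi(y)\,dy=\frac{\psi(x)}{E-\zeta}.
\end{equation}
The right-hand side of Eq.~(\ref{Gamma}) thus multiplies $\psi$ by $\gamma(\zeta)$, and the limit $\eta\to0$ proves the claim.

The kernel of $\Gamma-1$ vanishes for $y\ge x$, including on the diagonal. So does that of $\Gamma^{-1}-1$, obtained by changing the sign of $\ell$. The conditions of the criterion on the kernels are preserved under products, so the criterion holds for $t\to+\infty$ with $B=\Gamma\Delta^{-1}B_+$.

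Now dress an unmodulated solution with quasi-momentum $k$ and band amplitudes $c$. By Eq.~(\ref{asym}), its amplitudes are $B_-c$ before the modulation and $\Gamma\Delta^{-1}B_+c$ after it. The exact scattering matrix is therefore $\Gamma\Delta^{-1}S$, which equals $S$ up to phases. This gives the probabilities of Result A, and the points $k=0,\pm1/2$ follow by continuity.

It remains to check the form (\ref{harm}). The function $K(x,x)$ is $2\pi$-periodic by uniqueness, so $W$ is periodic with zero mean. Let $\widetilde F$ be the kernel of $G_t-1$. By (iii), $\widetilde F(x,y)=F(-x,-y)$. Equation (\ref{glm}) says that $D(1+F)=1+\widetilde K$ with $\widetilde K$ supported in $y\ge x$. Since $DF$ has a continuous kernel, $\widetilde K(x,x)=-K(x,x)$. On $y>x$, the relation $(1+\widetilde K)(1+\widetilde F)=D$ is the mirror image of Eq.~(\ref{glm}), whence $\widetilde K(x,y)=K(-x,-y)$. Thus $K(x,x)$ is odd and $W$ is even. The bounds on $w_j$ follow from the decay of the derivatives of $W$. This completes the proof of Result A.

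The proof uses only (i)--(iii), so it also covers a single target band. The ground band and any even band $l$ have velocities of opposite signs at every depth. This includes the transition $1\to4$ of Ref.~\cite{arnal}. On the pair $(1,l)$, the factors
\begin{equation}
B_-=\begin{pmatrix}1&0\\-\tan\theta&1\end{pmatrix},\qquad
B_+=\begin{pmatrix}1/\cos\theta&-\sin\theta\\0&\cos\theta\end{pmatrix}
\end{equation}
give any transfer profile $\sin^2\theta(k)<1$ exactly. To first order in $\theta$,
\begin{equation}
W\simeq-4\,\partial_x\,{\rm Re}\int dk\,{\rm sgn}(k)\,\theta(k)\,\psi_{lk}(x)\psi_{1k}^*(x)\,e^{-i(E_l-E_1)t}.
\end{equation}
For $l=2$ in a shallow lattice, this is an ordinary amplitude modulation of $\cos x$. The higher orders contained in Eq.~(\ref{glm}) compensate saturation, light shifts and all multiphoton transitions.

Keeping $J$ harmonics during a time $t_{\rm mod}$ changes the evolution operator by at most the time integral of the supremum of the omitted potential. By Eq.~(\ref{harm}) this is $O(J^{-r}+t_{\rm mod}^{-r})$ for every $r$, uniformly over all initial states. Some infinite tail is unavoidable. With finitely many harmonics acting on a sinusoidal lattice for a finite time, the Dyson series in the plane-wave basis converges for complex $k$, because each order shifts the momentum by a bounded amount. The ground-band survival probability is then analytic for $|k|<1/2$. It cannot equal one on an interval unless it equals one everywhere.

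We now turn to a finite sample, where quasi-momentum is not conserved and the promoted atoms must leave. Let $V$ be any smooth real potential that vanishes outside a bounded interval. It may combine a lattice of any depth, its envelope, a confinement and disorder. Let $\phi_i(x,t)$ be its normalized bound states, including their time-dependent phases. We select any $m$ of them for removal and collect them in a row vector $\Phi$.

Let $e_L(x,q)$ and $e_R(x,q)$ be the scattering states of energy $q^2$ incident from the left and from the right. Their common transmission amplitude is $\tau(q)$. As $q\to\infty$, we have $\tau\to1$ and these states differ from plane waves by $O(1/q)$ \cite{deift}. Choose two disjoint momentum intervals $I_L$ and $I_R$ on which $|\tau|^2\ge3/4$. In each one, choose $m$ orthonormal, smooth, compactly supported functions $b_{\alpha j}$. They define two rows of auxiliary wave packets,
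\begin{equation}
(X_\alpha)_j=\int\frac{dq}{\sqrt{2\pi}}\,\frac{b_{\alpha j}(q)}{\tau(q)}\,e_\alpha(x,q)\,e^{-iq^2t},\qquad\alpha=L,R .
\end{equation}
These packets serve only to design the modulation. The rows $\Phi$, $X_L$ and $X_R$ are mutually orthogonal, and the Gram matrices $N_\alpha=\int X_\alpha^\dagger X_\alpha\,dx$ satisfy $1\le N_\alpha\le4/3$. With $X=X_L+X_R$ and $f=(\Phi,X)$, we set
\begin{equation}
W=-2\,\partial_x^2\ln|\det\Omega|,\qquad
\Omega(x,t)=\begin{pmatrix}-\frac12&1\\1&-N_L\end{pmatrix}+\int_{-\infty}^xf^\dagger f\,dy,
\label{det}
\end{equation}
where each block has size $m\times m$.

\emph{Result B. The modulation (\ref{det}) is real, smooth and bounded, and tends to zero uniformly in $x$ as $t\to\pm\infty$. An atom prepared in a selected level leaves every bounded region with probability one. An atom prepared in any other bound level returns to it with probability one and with no phase shift. Moreover, for any $t_{\rm mod}>0$ and $\delta>0$, the packets can be chosen so that applying $W$ only for a time $t_{\rm mod}$ achieves both with error below $\delta$.}

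We first show that $\Omega$ is invertible. It is Hermitian and increases with $x$, so its values at $x=\pm\infty$ give
\begin{equation}
\begin{pmatrix}-\frac12&1\\1&-\frac43\end{pmatrix}\le\Omega(x,t)\le
\Omega_\infty=\begin{pmatrix}\frac12&1\\1&N_R\end{pmatrix}\le
\begin{pmatrix}\frac12&1\\1&\frac43\end{pmatrix}.
\end{equation}
The first matrix has eigenvalues $-2$ and $1/6$, and the last has $-1/6$ and $2$, each with multiplicity $m$. By the min-max principle, $\Omega$ has $m$ eigenvalues at most $-1/6$ and $m$ eigenvalues at least $1/6$. Hence $\|\Omega^{-1}\|\le6$, whatever the lattice depth and the level spacings.

Take $F(x,y)=f(x)\Omega(-\infty)^{-1}f^\dagger(y)$. Then Eq.~(\ref{glm}) is a finite linear system whose unique solution is $K(x,y)=-f(x)\Omega(x)^{-1}f^\dagger(y)$. Equation (\ref{WD}) gives the potential (\ref{det}) in the form
\begin{equation}
W=-4\,{\rm Re}(f'\Omega^{-1}f^\dagger)+2(f\Omega^{-1}f^\dagger)^2,
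\label{Wf}
\end{equation}
which is smooth and bounded. The exact solutions are
\begin{equation}
D\psi=\psi-f\Omega^{-1}g,\qquad g(x)=\int_{-\infty}^xf^\dagger\psi\,dy .
\end{equation}
Differentiation shows that $|D\psi|^2=|\psi|^2-\partial_x(g^\dagger\Omega^{-1}g)$, and therefore
\begin{equation}
\|D\psi\|^2=\|\psi\|^2-g(\infty)^\dagger\Omega_\infty^{-1}g(\infty).
\end{equation}
For a level that is kept we dress $\psi=\phi_i$. Then $g(\infty)=0$ and $\|D\psi\|=1$. For the selected levels we dress $\psi=(\Phi+X_R)c$, with $c$ a unit vector. Then $g(\infty)$ is the column $(c,N_Rc)$, which is the image of $(0,c)$ under $\Omega_\infty$. Since $\|\psi\|^2=1+c^\dagger N_Rc$, we again find $\|D\psi\|=1$.

We next follow the packets. Outside the trap they are free wave packets, and inside it they decay by integration by parts in $q$. Thus $X_\alpha$ and $X_\alpha'$ tend to zero uniformly as $t\to\pm\infty$. At early times only $X_L$ lies to the left of the trap. At late times the left side contains the reflected part of $X_L$, with Gram matrix $N_L-1$, and the transmitted part of $X_R$, with Gram matrix $1$. These two parts are orthogonal because $I_L$ and $I_R$ are disjoint. Hence, uniformly for bounded $x$,
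\begin{equation}
\int_{-\infty}^xX^\dagger X\to N_L,\qquad
\int_{-\infty}^xX^\dagger\phi_i\to0,\qquad
\int_{-\infty}^xX^\dagger X_R\to\begin{cases}0,&t\to-\infty,\\1,&t\to+\infty.\end{cases}
\label{lim}
\end{equation}
The first limit is the same at both ends because equal fluxes cross the trap in the two directions. This balance is what restores the trap. With $A=-\frac12+\int_{-\infty}^x\Phi^\dagger\Phi$, we obtain at both ends
\begin{equation}
\Omega=\begin{pmatrix}A&1\\1&0\end{pmatrix}+o(1),\qquad
\Omega^{-1}=\begin{pmatrix}0&1\\1&-A\end{pmatrix}+o(1).
\label{Oinv}
\end{equation}
In Eq.~(\ref{Wf}), the terms containing $X$ or $X'$ vanish uniformly. The others contain the upper left block of $\Omega^{-1}$, which vanishes locally, multiplied by bound states, which decay at large $|x|$. Thus $W\to0$ uniformly.

Equation (\ref{Oinv}) also gives, for bounded $x$,
\begin{equation}
D\psi=\psi-\Phi\int_{-\infty}^xX^\dagger\psi\,dy+o(1).
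\end{equation}
By Eq.~(\ref{lim}), $D\phi_i-\phi_i$ tends locally to zero at both ends for each kept level. The solution $D(\Phi+X_R)c$ approaches $\Phi c$ locally at early times, and $\Phi c-\Phi c=0$ at late times. All these solutions have unit norm, so local convergence to a normalized bound state implies convergence in norm. This proves the exact statements.

Finally, fix $t=\pm t_{\rm mod}/2$ and translate all the profiles $b_{\alpha j}$ by a momentum $q_0\to\infty$. The packets approach free packets, both in norm and locally uniformly. Their envelopes have a fixed shape and lie at a distance of order $q_0t_{\rm mod}$ from the trap. The limits (\ref{lim}) then hold as $q_0\to\infty$, and the argument above applies at these two fixed times. A state with vanishing overlap on all bound levels escapes after $W$ is switched off. This completes the proof of Result B. The duration is set by the transit of the packets, and no level spacing has to be resolved in time. By Eq.~(\ref{Wf}), the amplitude of $W$ grows at most linearly with $q_0$.

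Result B gives the best cooling of an ideal gas that an external potential can achieve. Let a thermal gas occupy the bound levels with mean numbers $\nu_1\ge\nu_2\ge\dots$. Any time-dependent potential transforms its one-body density matrix unitarily. By the Ky Fan maximum principle, any $r$ orthonormal modes then contain at most $\nu_1+\dots+\nu_r$ atoms on average. Selecting all levels above the $r$th attains this bound and leaves no other atom in the trap. For bosons, $r=1$ gives a pure condensate with all the atoms that were initially condensed. For spin-polarized fermions, it gives no particle above level $r$ and the smallest possible number of holes in the first $r$ levels. In a separable potential in two or three dimensions, one adds the modulations for the different axes.

The results also cover impenetrable bosons in one dimension. In any time-dependent potential, their wave function is that of free fermions multiplied by $\prod_{i<j}{\rm sgn}(x_i-x_j)$ \cite{girardeau}. The strongly correlated ground state of $r$ atoms is therefore exactly dark under this modulation. An excited eigenstate loses precisely those fermionic orbitals that lie above level $r$. For a Gross-Pitaevskii condensate $\psi_c$ in the infinite lattice, with coupling $g_c$, protection can be kept exact as well. We include $g_c|\psi_c|^2$ in $V$ and apply $W-g_c(|D\psi_c|^2-|\psi_c|^2)$. Then $D\psi_c$ solves the nonlinear equation and returns to $\psi_c$ up to a phase. In this case we do not claim that the removal of thermal atoms remains exact.

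The main cost, compared with Ref.~\cite{arnal}, is the need for several spatial harmonics or a programmable potential. In principle a single standing wave suffices if its position is also controlled and its peak depth is unrestricted. Short pulses then imprint any phase $\varphi$ made of the first harmonic. With $p=-i\partial_x$, the strong limit
\begin{equation}
e^{i\varphi/\sqrt\epsilon}e^{-i\epsilon p^2}e^{-i\varphi/\sqrt\epsilon}
=e^{-i(\sqrt\epsilon\,p-\varphi')^2}\to e^{-i\varphi'^2}\qquad(\epsilon\to0)
\end{equation}
generates all trigonometric polynomials by iteration \cite{duca}. Trotter's formula then reproduces Result A to any accuracy on any given state. Our treatment leaves out photon scattering and, apart from the cases above, collisions. It therefore does not address the collisional heating discussed in Ref.~\cite{arnal}. As in that work, an increase of the peak phase-space density requires collisions after the filtering step.

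In conclusion, the filtering step of evaporative cooling in an optical lattice can be made exact at any depth. The protection of one quasi-momentum by a selection rule is replaced by the exact protection of whole intervals, or of any set of trapped levels, together with complete removal of the targeted atoms. The method is analogous to the design of selective pulses in magnetic resonance \cite{nmr}, with the two-level spin replaced by the full set of Bloch bands. Whether finitely many harmonics suffice for an exact filter when the pulse has infinite tails remains open.

\begin{thebibliography}{99}
\bibitem{evap} W. Ketterle and N. J. van Druten, Adv. At. Mol. Opt. Phys. \textbf{37}, 181 (1996).
\bibitem{vscpt} A. Aspect \emph{et al.}, Phys. Rev. Lett. \textbf{61}, 826 (1988); M. Kasevich and S. Chu, Phys. Rev. Lett. \textbf{69}, 1741 (1992).
\bibitem{mckay} D. C. McKay and B. DeMarco, Rep. Prog. Phys. \textbf{74}, 054401 (2011).
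\bibitem{griessner} A. Griessner, A. J. Daley, S. R. Clark, D. Jaksch, and P. Zoller, Phys. Rev. Lett. \textbf{97}, 220403 (2006).
\bibitem{chen} D. Chen \emph{et al.}, \emph{Disappearance of quasiparticles in a Bose lattice gas}, arXiv:1503.07606.
\bibitem{arnal} M. Arnal, V. Brunaud, G. Chatelain, C. Cabrera-Guti\'errez, E. Michon, P. Cheiney, J. Billy, and D. Gu\'ery-Odelin, \emph{Direct cooling in an optical lattice by amplitude modulation}, arXiv:1809.06086.
\bibitem{velocity} P. Cheiney \emph{et al.}, arXiv:1206.3687; B. Daszuta and M. F. Andersen, Phys. Rev. A \textbf{86}, 043604 (2012); W. Xiong \emph{et al.}, arXiv:1306.3463.
\bibitem{weinberg} M. Weinberg \emph{et al.}, Phys. Rev. A \textbf{92}, 043621 (2015).
\bibitem{oct} N. Dupont \emph{et al.}, PRX Quantum \textbf{2}, 040303 (2021); T. Rodzinka \emph{et al.}, arXiv:2403.14337; A. Alibabaei \emph{et al.}, arXiv:2602.00365.
\bibitem{spill} A. M. Dudarev, M. G. Raizen, and Q. Niu, Phys. Rev. Lett. \textbf{98}, 063001 (2007); F. Serwane \emph{et al.}, Science \textbf{332}, 336 (2011). An adiabatic scheme that empties all excited levels into a supersymmetric partner trap was proposed by X.-W. Luo, M. G. Raizen, and C. Zhang, Phys. Rev. A \textbf{103}, 012415 (2021).
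\bibitem{nmr} D. E. Rourke and P. G. Morris, Phys. Rev. A \textbf{46}, 3631 (1992); C. L. Epstein, J. Magn. Reson. \textbf{167}, 185 (2004).
\bibitem{morancey} M. Morancey and V. Nersesyan, J. Math. Pures Appl. \textbf{103}, 228 (2015).
\bibitem{dressing} V. E. Zakharov and A. B. Shabat, Funct. Anal. Appl. \textbf{8}, 226 (1974); S. V. Manakov, Physica D \textbf{3}, 420 (1981); X. Zhou, Commun. Math. Phys. \textbf{128}, 551 (1990).
\bibitem{darboux} V. B. Matveev and M. A. Salle, \emph{Darboux Transformations and Solitons} (Springer, Berlin, 1991). For the use of Darboux transformations to suppress scattering by oscillating wells, see S. Longhi and G. Della Valle, arXiv:1306.0675.
\bibitem{abraham} P. B. Abraham and H. E. Moses, Phys. Rev. A \textbf{22}, 1333 (1980).
\bibitem{reed} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV} (Academic Press, New York, 1978), Sec.~XIII.16.
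\bibitem{deift} P. Deift and E. Trubowitz, Commun. Pure Appl. Math. \textbf{32}, 121 (1979).
\bibitem{girardeau} M. Girardeau, J. Math. Phys. \textbf{1}, 516 (1960); M. D. Girardeau and E. M. Wright, Phys. Rev. Lett. \textbf{84}, 5691 (2000).
\bibitem{duca} A. Duca and V. Nersesyan, \emph{Bilinear control and growth of Sobolev norms for the nonlinear Schr\"odinger equation}, arXiv:2101.12103.
\end{thebibliography}
\end{document}
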